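\documentclass[tightenlines,onecolumn,nofootinbib,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Charged current non-standard interactions in muon neutrino disappearance:\\
exact rates and bounds for an arbitrary nuclear response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vector coupling of tau neutrinos to muons and quarks leaves pion decay
unchanged, but can make muon neutrinos and anti-neutrinos appear to oscillate
differently. Existing predictions for this effect either omit the right-handed
part of the interaction or rely on a model of one scattering channel. We show
that, on an isoscalar target, both event rates are fixed to all orders in the
coupling by the standard cross sections and a single bounded hadronic
parameter. Eliminating this parameter confines the coupling to an explicit
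disc in the complex plane, for any number of flavors and any matter profile.
In the two-flavor limit, the coupling and the depths of the two oscillation
minima obey a triangle inequality, which we prove to be optimal. The continuous
degeneracy between the coupling and $\theta_{23}$ found in the interpretation
of the 2010 MINOS data is thereby lifted. Our bounds need no non-standard
nuclear matrix elements and no assumption about the origin of the interaction.
\end{abstract}

\maketitle

%==============================================================================
\section{Introduction}
%==============================================================================

Long-baseline experiments now compare the disappearance of $\nu_\mu$ and
$\bar\nu_\mu$ at the level of a few percent~\cite{T2K}, and JUNO has measured
the atmospheric mass splitting independently to about 1\%~\cite{JUNO}. Such
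comparisons test CPT invariance, but they also probe non-standard interactions
(NSI) that modify the detection process~\cite{Grossman}. This was exploited by
Kopp, Machado and Parke~\cite{KMP} to explain a tension in the 2010 MINOS
data~\cite{MINOS11}, which has since gone away~\cite{MINOS13}. They considered
the vector operator
$[\bar u\gamma^\rho d][\bar\mu\gamma_\rho P_L\nu_\tau]$. It does not contribute
to $\pi\to\mu\nu$, so it escapes the limits that NOMAD and pion decay place on
its axial-vector counterpart~\cite{NOMAD,Biggio}. They found that it shifts the
$\nu_\mu$ and $\bar\nu_\mu$ oscillation minima in opposite directions while
keeping their depths equal, and that its coefficient is continuously degenerate
with $\theta_{23}$. They also obtained a bound of 0.2 on the coefficient from a
loop contribution to $\tau\to\mu\pi^0$, valid in the absence of cancellations.

Ref.~\cite{KMP} describes detection as a projection onto a fixed flavor state.
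Falkowski, Gonz\'alez-Alonso and Tabrizi~\cite{FGT} showed that this is not
valid in general, and that each operator comes with its own detection
coefficients (see ref.~\cite{GPP} for a matrix formulation). These have been
computed in the parton model for deep-inelastic scattering~\cite{FASER} and
with a nuclear spectral function for quasi-elastic scattering~\cite{KRT}. The
recent DUNE study~\cite{KTU} is accordingly restricted to quasi-elastic events.
To our knowledge, there is no treatment that covers two-body currents, pion
production and final state interactions, and no oscillation bound on the vector
operator that is independent of a hadronic model.

In this paper we provide both for isoscalar targets. Our tools are parity,
charge symmetry and the Schwarz inequality. The same tools were applied to
neutral currents by Pais and Treiman~\cite{PT} and by Paschos and
Wolfenstein~\cite{PW}, and the comparison of $\nu$ with $\bar\nu$ scattering is
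a classic probe of right-handed currents~\cite{CDHS}. For a single nucleon, the
symmetry relations we use can be read off from the formulas of ref.~\cite{KRT}.
What is new is their use for a coherent superposition of flavors, where they
allow the unknown nuclear response to be eliminated exactly.

We derive the event rates and a general bound in sec.~\ref{sec:analytic}. In
sec.~\ref{sec:data} we obtain the optimal bound from the depths of the minima,
resolve the degeneracy, and return to the MINOS data. Sec.~\ref{sec:future}
deals with present and future experiments, and sec.~\ref{sec:conclusions}
contains our conclusions.

%==============================================================================
\section{Analytical framework of charged current NSI}
\label{sec:analytic}
%==============================================================================

\subsection{Event rates}
\label{sec:rates}

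With $J_{L,R}^\rho=\bar u\gamma^\rho P_{L,R}\,d$, the most general vector and
axial-vector couplings of a muon to a left-handed neutrino and first generation
quarks are
\begin{align}
 \mathcal L=-2\sqrt2\,G_FV_{ud}\sum_\beta
 \big[(\delta_{\mu\beta}+\epsilon^L_\beta)J_L^\rho+\epsilon^R_\beta J_R^\rho\big]
 \big[\bar\mu\gamma_\rho P_L\nu_\beta\big]+h.c.
 \label{eq:L}
\end{align}
The vector operator corresponds to
$\epsilon^L_\tau=\epsilon^R_\tau\equiv\epsilon$, and $\epsilon$ is the parameter
called $\epsilon^d_{\tau\mu}$ in ref.~\cite{KMP}.

We work to lowest order in $G_F$, neglect electromagnetic corrections and
isospin breaking, and consider final states without net strangeness or charm.
The muon mass and all other effects of the strong interaction are kept. The
target is an unpolarized nucleus of isospin zero, such as $^{12}$C or $^{16}$O
(other targets are discussed in sec.~\ref{sec:future}).

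By a \emph{sample} we mean an event selection that treats $\mu^-$ and $\mu^+$
alike and is invariant under two operations on the hadrons. One is the
reflection through the lepton scattering plane, and the other is the isospin
rotation $p\leftrightarrow n$, $\pi^+\leftrightarrow\pi^-$. Pionless events in a
bin of muon momentum are an example. A sample is \emph{inclusive} if the
selection depends only on the muon.

Let a neutrino of energy $E$ reach the detector with flavor amplitudes
$\psi_\beta$, and an anti-neutrino with amplitudes $\bar\psi_\beta$. We assume
nothing about how these arise. The scattering amplitude is
$\alpha_L\mathcal A_L+\alpha_R\mathcal A_R$, where $\mathcal A_X$ is the
amplitude generated by $J_X$ with unit coupling and
\begin{align}
 \alpha_L=\psi_\mu+\sum_\beta\epsilon^L_\beta\psi_\beta\,,\qquad
 \alpha_R=\sum_\beta\epsilon^R_\beta\psi_\beta\,.
 \label{eq:alpha}
\end{align}
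The coefficients $\bar\alpha_X$ for anti-neutrinos follow from
$\psi\to\bar\psi$ and $\epsilon\to\epsilon^*$. The cross section of the sample
is $\sum_{X,Y}\alpha_X^*G_{XY}\alpha_Y$, where $G_{XY}$ is the sum of
$\mathcal A_X^*\mathcal A_Y$ over the selected final states. Like its
anti-neutrino counterpart $\bar G$, the matrix $G$ is positive semi-definite.
The standard cross sections are $\sigma=G_{LL}$ and $\bar\sigma=\bar G_{LL}$,
and we write
\begin{align}
 r=\bar\sigma/\sigma\,.
\end{align}
We take $0<r<1$, as is the case in long-baseline experiments, where $r$ is
typically 0.3--0.5.

In appendix~\ref{sec:symm} we show that $\bar G$ is obtained from $G$ by
exchanging $L$ and $R$. Therefore
\begin{align}
 G=\sigma\begin{pmatrix}1&\kappa\\ \kappa^*&r\end{pmatrix},\qquad
 \bar G=\sigma\begin{pmatrix}r&\kappa^*\\ \kappa&1\end{pmatrix},\qquad
 |\kappa|^2\le r\,,
 \label{eq:G}
\end{align}
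where the inequality is $\det G\ge0$. The parameter $\kappa$ depends on $E$ and
on the sample, and it is real for inclusive samples. Appendix~\ref{sec:range}
shows that these general principles allow the whole interval
$-\sqrt r\le\kappa\le\sqrt r$.

Dividing the rates by $\sigma$ and $\bar\sigma$ and completing the square, we
obtain the apparent survival probabilities
\begin{align}
 P&=\big|\alpha_L+\kappa\,\alpha_R\big|^2+\big(r-|\kappa|^2\big)|\alpha_R|^2\,,
 \label{eq:P}\\
 \bar P&=\Big|\bar\alpha_L+\frac{\kappa^*}{r}\,\bar\alpha_R\Big|^2
 +\frac{r-|\kappa|^2}{r^2}\,|\bar\alpha_R|^2\,.
 \label{eq:Pbar}
\end{align}
In the notation of refs.~\cite{FGT,KTU}, the four detection coefficients are
$d_{RR}=1/\bar d_{RR}=r$, $d_{RL}=\kappa$ and $\bar d_{RL}=\kappa^*/r$. Only one
of them is not a standard cross section ratio.

From now on we specialize to the vector operator. It leaves the beam and the
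near detector rates unchanged, so the near detector measures the standard cross
sections. We write $a=\psi_\mu$ and $b=\psi_\tau$ for the oscillation
amplitudes of an initial $\nu_\mu$, so that
\begin{align}
 \alpha_L=a+\epsilon b\,,\quad \alpha_R=\epsilon b\,,\quad
 \bar\alpha_L=\bar a+\epsilon^*\bar b\,,\quad \bar\alpha_R=\epsilon^*\bar b\,.
\end{align}
The formula of ref.~\cite{KMP} is $P_0(\epsilon)=|a+\epsilon b|^2$ and
$\bar P_0(\epsilon)=|\bar a+\epsilon^*\bar b|^2$. It amounts to dropping
$\alpha_R$ and $\bar\alpha_R$. For an inclusive sample,
eqs.~\eqref{eq:P} and \eqref{eq:Pbar} can be rewritten as
\begin{align}
 \begin{aligned}
 P&=t\,P_0\big(\epsilon(1+\sqrt r)\big)+(1-t)\,P_0\big(\epsilon(1-\sqrt r)\big)\,,\\
 \bar P&=t\,\bar P_0\big(\epsilon(1+1/\sqrt r)\big)
       +(1-t)\,\bar P_0\big(\epsilon(1-1/\sqrt r)\big)\,,
 \end{aligned}
 \label{eq:mix}
\end{align}
with $t=(1+\kappa/\sqrt r)/2\in[0,1]$. Any isoscalar nucleus thus acts as a
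statistical mixture of two ideal detectors, with the \emph{same} weight for
neutrinos and anti-neutrinos.

\subsection{Elimination of the nuclear response}
\label{sec:disc}

The last terms in eqs.~\eqref{eq:P} and \eqref{eq:Pbar} are non-negative. For
$b,\bar b\neq0$ we therefore have
\begin{align}
 \Big|\frac ab+(1+\kappa)\,\epsilon\Big|\le\frac{\sqrt P}{|b|}\,,\qquad
 \Big|\frac{\bar a^*}{\bar b^*}+\Big(1+\frac\kappa r\Big)\epsilon\Big|
 \le\frac{\sqrt{\bar P}}{|\bar b|}\,.
 \label{eq:two}
\end{align}
If we subtract $r$ times the second complex number from the first, $\kappa$
cancels. The triangle inequality then gives
\begin{align}
 \boxed{\;\Big|(1-r)\,\epsilon+\frac ab-r\,\frac{\bar a^*}{\bar b^*}\Big|
 \le\frac{\sqrt P}{|b|}+r\,\frac{\sqrt{\bar P}}{|\bar b|}\;}
 \label{eq:disc}
\end{align}
At each energy, $\epsilon$ lies in a disc determined by the oscillation
amplitudes, the ratio $r$ and the observed rates. This holds for any number of
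flavors, any matter profile and any neutral current NSI. It needs only
\emph{upper} limits on $P$ and $\bar P$, and it makes no assumption about the
energy dependence of $\kappa$. Equality holds if $|\kappa|^2=r$ and the two
numbers in eq.~\eqref{eq:two} have opposite phases.

\subsection{Two-flavor limit}
\label{sec:twoflavor}

Let $\phi=\Delta m^2_{32}L/4E$, $c=\cos2\theta_{23}$ and
$s=\sin2\theta_{23}>0$. For two flavors in vacuum, up to a common phase,
\begin{align}
 a=\bar a=\cos\phi+ic\sin\phi\,,\qquad b=\bar b=-is\sin\phi\,.
\end{align}
Eq.~\eqref{eq:P} becomes
\begin{align}
 P=\cos^2\phi+B\sin2\phi+C\sin^2\phi\,,
 \label{eq:BC}
\end{align}
and $\bar P$ has the same form with coefficients $\bar B$ and $\bar C$, where
\begin{align}
 \begin{aligned}
 B&=s\,\im[(1+\kappa)\epsilon]\,,&
 C&=c^2-2cs\,\re[(1+\kappa)\epsilon]+g\,s^2|\epsilon|^2\,,\\
 \bar B&=-s\,\im[(1+\kappa/r)\epsilon]\,,&\quad
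 \bar C&=c^2-2cs\,\re[(1+\kappa/r)\epsilon]+g\,s^2|\epsilon|^2/r\,.
 \end{aligned}
 \label{eq:coeff}
\end{align}
Here $g=1+r+2\,\re\kappa\ge(1-\sqrt r)^2>0$. The coefficient $B$ displaces the
oscillation minimum. The coefficient $C$ is the value of $P$ at $\phi=\pi/2$,
and we refer to it as the depth. Two combinations are free of $\kappa$:
\begin{align}
 B+r\bar B=(1-r)\,s\,\im\epsilon\,,\qquad
 C-r\bar C=(1-r)\big(c^2-2cs\,\re\epsilon\big)\,.
 \label{eq:sum}
\end{align}
They are the analogues in flavor space of the Paschos--Wolfenstein relation.

The apparent CPT violation is not protected in this way. For real $\kappa$,
\begin{align}
 B-\bar B=\Big[2+\kappa\,\frac{1+r}{r}\Big]s\,\im\epsilon\,.
\end{align}
The bracket ranges between $2\pm(\sqrt r+1/\sqrt r)$, and this interval contains
zero. Equality of the two apparent mass splittings therefore does not by itself
give a model-independent limit on $\im\epsilon$. The first of
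eqs.~\eqref{eq:sum} does, once the true $\Delta m^2_{32}$ is known.

%==============================================================================
\section{Interpretation of disappearance data}
\label{sec:data}
%==============================================================================

\subsection{Depths of the oscillation minima}
\label{sec:triangle}

At $\phi=\pi/2$ we have
$|\alpha_L|=|\bar\alpha_L|=|c-s\epsilon|\equiv A$,
$|\alpha_R|=|\bar\alpha_R|=s|\epsilon|\equiv Z$ and
$\bar\alpha_L^*\bar\alpha_R=(\alpha_L^*\alpha_R)^*$. Since $|\kappa|\le\sqrt r$,
there is an angle $\beta$ with
$\re(\kappa\alpha_L^*\alpha_R)=\sqrt r\,AZ\cos\beta$. Eqs.~\eqref{eq:P} and
\eqref{eq:Pbar} then read $C=|u|^2$ and $\bar C=|\bar u|^2$, with
\begin{align}
 u=A+\sqrt r\,Ze^{i\beta}\,,\qquad \bar u=A+Ze^{i\beta}/\sqrt r\,.
 \label{eq:u}
\end{align}
The difference $\bar u-u$ has modulus $(1-r)Z/\sqrt r$, whatever the value of
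$\beta$. Hence
\begin{align}
 \boxed{\;\frac{\sqrt r}{1-r}\,\big|\sqrt{\bar C}-\sqrt C\big|
 \;\le\;|\epsilon|\sin2\theta_{23}\;\le\;
 \frac{\sqrt r}{1-r}\,\big(\sqrt{\bar C}+\sqrt C\big)\;}
 \label{eq:triangle}
\end{align}
This does not involve the phase of $\epsilon$. Since
$A=(u-r\bar u)/(1-r)$ and $|c|\le A+Z$, the mixing angle is bounded as well:
\begin{align}
 |\cos2\theta_{23}|\le\frac{\sqrt C+\sqrt{r\bar C}}{1-\sqrt r}\,.
 \label{eq:theta}
\end{align}

Eq.~\eqref{eq:triangle} cannot be improved using only $C$, $\bar C$ and $r$. To
see this, take any depths with $|C-r\bar C|<1-r$, which holds in all cases of
interest, and any $Z$ in the interval~\eqref{eq:triangle}. There are complex
numbers $u$ and $\bar u$ with moduli $\sqrt C$ and $\sqrt{\bar C}$ at a distance
$(1-r)Z/\sqrt r$. Rotate them so that $A\equiv(u-r\bar u)/(1-r)$ is real and
non-negative, and let $\beta=\arg(\bar u-u)$. Then eq.~\eqref{eq:u} holds, and
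the given depths are reproduced by
\begin{align}
 c=Z-A\,,\qquad \epsilon=Z/s\,,\qquad \kappa=\sqrt r\cos\beta\,.
\end{align}
This $\kappa$ is allowed by appendix~\ref{sec:range}. The value of $c$ is
physical because $c^2\le|A^2-Z^2|=|C-r\bar C|/(1-r)<1$.

The contrast with ref.~\cite{KMP} is clearest for minima that reach zero. With
$P_0$ and $\bar P_0$, the choice $\epsilon=\cot2\theta_{23}$ reproduces the
spectrum of maximal mixing for every $\theta_{23}$, so $\epsilon$ is unbounded.
Eq.~\eqref{eq:triangle} instead forces $\epsilon=0$. For $r=0.3$ and
$C,\bar C\le0.03$, eqs.~\eqref{eq:triangle} and \eqref{eq:theta} give
$|\epsilon|<0.34$.

The upper bound extends beyond two flavors with an explicit remainder.
Eqs.~\eqref{eq:P} and \eqref{eq:Pbar} imply
$\sqrt P\ge|\alpha_L|-\sqrt r\,|\alpha_R|$ and
$\sqrt{\bar P}\ge|\bar\alpha_R|/\sqrt r-|\bar\alpha_L|$. For any phase $\gamma$
we also have
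$|\bar\alpha_L|-|\alpha_L|\le|e^{i\gamma}\bar\alpha_L^*-\alpha_L|$. Adding
these, we find
\begin{align}
 |\epsilon|\,\Big(\frac{|\bar b|}{\sqrt r}-\sqrt r\,|b|
 -\big|e^{i\gamma}\bar b^*-b\big|\Big)
 \le\sqrt P+\sqrt{\bar P}+\big|e^{i\gamma}\bar a^*-a\big|
 \label{eq:general}
\end{align}
for arbitrary propagation. The two terms containing $\gamma$ vanish in the
two-flavor limit at $\phi=\gamma/2=\pi/2$.

\subsection{Degeneracies}
\label{sec:degeneracy}

The formula of ref.~\cite{KMP} always has $\bar B=-B$ and $\bar C=C$. Two
observables then depend on the three parameters $\theta_{23}$, $\re\epsilon$ and
$\im\epsilon$, which is the origin of the continuous degeneracy. We now repeat
this analysis with the exact rates for an inclusive sample, treating $\kappa$
as a fourth unknown. We suppose that $B$, $\bar B$, $C$ and $\bar C$ are known
at one energy, for a given $\Delta m^2_{32}$. Strictly, this requires more than
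one baseline. At a single baseline it is a good approximation if $r$ and
$\kappa$ vary little across the minimum. Write $s\epsilon=x+iy$.

Consider first $y\neq0$. Eq.~\eqref{eq:sum} gives $y$, and then
$\kappa=B/y-1$ is itself measured. The remaining conditions are
\begin{align}
 \begin{aligned}
 Q_1&\equiv c^2-2cx=(C-r\bar C)/(1-r)\equiv K_1\,,\\
 Q_2&\equiv[c-(1+\kappa)x]^2+(r-\kappa^2)x^2=C-gy^2\equiv K_2\,.
 \end{aligned}
\end{align}
The quadratic forms $Q_1$ and $Q_2$ in $(c,x)$ are linearly independent,
because $Q_1$ is indefinite while $Q_2$ is semi-definite and non-zero. If
$(K_1,K_2)\neq(0,0)$, all solutions lie on the zero set of the non-zero form
$K_2Q_1-K_1Q_2$. This set consists of at most two lines through the origin, and
each line contains at most two solutions. If $K_1=K_2=0$, then $c=0$ or $c=2x$.
On these lines $Q_2=(1+r\pm2\kappa)x^2$, so that $c=x=0$. Thus there are
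\emph{at most four} solutions for $(\theta_{23},\epsilon)$, although the nuclear
response was left free. They are paired by the octant symmetry
$(c,x)\to(-c,-x)$.

For $y=0$ there is no shift of the minima, and the coupling is confined by
eq.~\eqref{eq:triangle}. It can hide behind a standard spectrum with a different
$\theta_{23}$ only if $\bar C=C$. Eq.~\eqref{eq:coeff} gives
\begin{align}
 \bar C-C=\frac{1-r}{r}\big[g\,(x^2+y^2)-2\kappa cx\big]\,.
 \label{eq:diff}
\end{align}
Since $J_{L,R}=(J_V\mp J_A)/2$, the purely vector and purely axial-vector parts
of the standard cross section are
$\sigma_{VV,AA}=\sigma(1+r\pm2\kappa)/4$. For $y=0$ and $x\neq0$, the condition
$\bar C=C$ is therefore equivalent to
\begin{align}
 (c-2x)\,\sigma_{VV}=c\,\sigma_{AA}\,.
\end{align}
Imposing this in two samples with different $\sigma_{VV}/\sigma_{AA}$ gives
$c=x=0$. No non-zero real coupling can hide in both.

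\subsection{The 2010 MINOS data}
\label{sec:minos}

For $y\neq0$, equal and opposite shifts $\bar B=-B$ require $\kappa=0$.
Eq.~\eqref{eq:diff} then gives $\bar C>C$. The pattern of opposite shifts and
equal depths fitted in ref.~\cite{KMP} is therefore not produced by the vector
operator in any inclusive sample on an isoscalar target. With opposite shifts,
the anti-neutrino minimum is always the shallower one.

This is in fact what MINOS observed~\cite{MINOS11}. The best fit splittings were
$2.32\times10^{-3}$~eV$^2$ for neutrinos and $3.36\times10^{-3}$~eV$^2$ for
anti-neutrinos, with $\sin^22\theta>0.90$ and $\sin^22\bar\theta=0.86$. The
minimum of eq.~\eqref{eq:BC} is at
\begin{align}
 \phi_{\rm min}=\frac\pi2+\frac12\arctan\frac{2B}{1-C}\,,\qquad
 P_{\rm min}=\frac{1+C}{2}-\sqrt{\frac{(1-C)^2}{4}+B^2}\,.
 \label{eq:min}
\end{align}
As an illustration, take maximal mixing, $r=0.4$, $\kappa=0$,
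$\epsilon=0.25\,i$ and the value
$\Delta m^2_{32}=2.74\times10^{-3}$~eV$^2$ of ref.~\cite{KMP}. Then
$B=-\bar B=0.25$, $C=0.0875$ and $\bar C=0.219$. The minima correspond to
apparent splittings of $2.36$ and $3.35\times10^{-3}$~eV$^2$, and to apparent
values $\sin^22\theta=0.98$ and $0.85$. The vector operator thus accounts for
the difference in depth as well as in position, which in ref.~\cite{KMP}
required neutral current NSI. This is a comparison of the minima and not a fit,
and it ignores the neutron excess of iron and the calorimetric energy
measurement.

%==============================================================================
\section{Testing the vector operator in present and future experiments}
\label{sec:future}
%==============================================================================

Eq.~\eqref{eq:disc} can be applied to event counts without unfolding the energy
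resolution. Take as the sample a bin in the energy reconstructed from the muon
momentum, so that $\sigma(E)$ and $\bar\sigma(E)$ include the probability of
falling into that bin. Let $\Phi$ and $\bar\Phi$ be the unoscillated fluxes
times the exposure. The expected counts obey $n\ge\int dE\,\Phi\sigma P$ and
$\bar n\ge\int dE\,\bar\Phi\bar\sigma\bar P$, because backgrounds, wrong-sign
events, strange final states and scattering on hydrogen can only add to them.
Multiply eq.~\eqref{eq:disc} by $\sigma$ and by any weight $w(E)\ge0$, integrate
over $E$, and apply the Schwarz inequality on the right. The result is
\begin{align}
 \bigg|\,\epsilon\!\int\! w\,(\sigma-\bar\sigma)
 +\!\int\! w\Big(\sigma\frac ab-\bar\sigma\frac{\bar a^*}{\bar b^*}\Big)\bigg|
 \le\bigg(n\!\int\!\frac{w^2\sigma}{\Phi|b|^2}\bigg)^{1/2}
 +\bigg(\bar n\!\int\!\frac{w^2\bar\sigma}{\bar\Phi|\bar b|^2}\bigg)^{1/2}.
 \label{eq:counts}
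\end{align}
The only nuclear inputs are the standard responses, which any oscillation
analysis needs.

For a target that is not isoscalar, such as argon, $G$ and $\bar G$ are no
longer related, but part of our results survives. By
appendix~\ref{sec:symm}, $\rho=G_{RR}/\sigma$ and
$\bar\rho=\bar G_{RR}/\bar\sigma$ are still given by standard structure
functions. The argument leading to eq.~\eqref{eq:general} uses only positivity,
so it holds with $\sqrt r\to\sqrt\rho$ and $1/\sqrt r\to\sqrt{\bar\rho}$. In
eq.~\eqref{eq:disc}, the coefficient $1-r$ of $\epsilon$ becomes
$1-r+(G_{LR}-\bar G_{LR}^*)/\sigma$. A neutron excess therefore rescales the
inferred coupling but cannot fake a non-zero one.

We can estimate the present reach from published parameters. Let $\delta$ and
$\bar\delta$ be the relative deviations of the apparent $\nu_\mu$ and
$\bar\nu_\mu$ splittings from the true one. The latter is measured with
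reactors, which the operator does not affect. For small shifts and nearly
maximal mixing, eq.~\eqref{eq:min} gives $\delta\simeq-2B/\pi$, and
eq.~\eqref{eq:sum} becomes
\begin{align}
 \im\epsilon\simeq-\frac\pi2\,\frac{\delta+r\bar\delta}{1-r}\,.
 \label{eq:estimate}
\end{align}
For the normal ordering and in units of $10^{-3}$~eV$^2$, T2K finds
$\Delta m^2_{32}=2.48^{+0.05}_{-0.06}$ for neutrinos and
$2.53^{+0.10}_{-0.11}$ for anti-neutrinos~\cite{T2K}, while Daya Bay finds
$2.466\pm0.060$~\cite{DB}. With the representative value $r=0.3$, this gives
\begin{align}
 \im\epsilon\approx-0.03\pm0.09\,.
\end{align}
This number is only indicative. It identifies fitted splittings with the
positions of the minima, and it neglects correlations and the hydrogen in the
target.

The largest error comes from the reactor input. A 1\% measurement, as now
available from JUNO~\cite{JUNO}, reduces the total to about $0.065$. With the
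0.5\% expected from Hyper-Kamiokande and DUNE~\cite{NCQ} and the 0.2\% expected
from JUNO~\cite{JUNOsens}, eq.~\eqref{eq:estimate} gives an error of about
$0.013$. This is the level at which NOMAD constrains the axial-vector
operator~\cite{Biggio}.

%==============================================================================
\section{Discussion and conclusions}
\label{sec:conclusions}
%==============================================================================

Other limits on $\epsilon$ are numerically stronger, but rest on additional
assumptions. Mono-lepton searches at the LHC are far more restrictive if the
interaction stays point-like up to TeV energies~\cite{CGG,FASER}. The loop
argument of ref.~\cite{KMP} requires that no other operator cancels the induced
flavor-violating $\tau$ decay. If that is granted, it applies equally to
$\tau\to\mu\rho^0$, since isospin relates $\rho^0$ to $\rho^\pm$ as it relates
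$\pi^0$ to $\pi^\pm$. The Belle limit of $1.7\times10^{-8}$ on this
mode~\cite{Belle}, with $\mathrm{BR}(\tau\to\rho\nu)\simeq0.25$, then rescales
the bound from 0.20 to 0.05. By contrast, eqs.~\eqref{eq:disc},
\eqref{eq:triangle} and \eqref{eq:counts} assume only that eq.~\eqref{eq:L}
describes the scattering at the energy of the experiment.

We have not performed a spectral fit, which would be needed to turn these
inequalities into confidence regions. Eqs.~\eqref{eq:P} and \eqref{eq:Pbar}
supply the input for one, with $\kappa$ as a bounded nuisance parameter. We have
also not treated scalar, pseudo-scalar and tensor operators, whose matrix
elements are not tied to the standard cross sections by the symmetry used here.

In summary, the effect of vector and axial-vector NSI on the detection of muon
neutrinos and anti-neutrinos by an isoscalar target depends on a single
hadronic parameter, whatever the reaction mechanism. For the vector operator of
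ref.~\cite{KMP}, this parameter can be eliminated. The positions of the two
oscillation minima then determine the imaginary part of the coupling, and their
depths confine its modulus to the optimal interval~\eqref{eq:triangle}. The
equal depths and the unbounded degeneracy with $\theta_{23}$ found in that work
are both consequences of omitting the right-handed current.

\appendix
%==============================================================================
\section{Symmetries of the hadronic tensor}
\label{sec:symm}
%==============================================================================

We work in the rest frame of the target, whose momentum is $p$. The neutrino
and muon momenta $k$ and $k'$ lie in the $x$--$z$ plane, and $q=k-k'$. Up to a
positive factor common to neutrinos and anti-neutrinos,
\begin{align}
 G_{XY}=\int\frac{d^3k'}{E'}\,\ell^{\lambda\rho}\,W^{XY}_{\lambda\rho}\,,\qquad
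 W^{XY}_{\lambda\rho}=\mathrm{Tr}\big[\varrho\,J^\dagger_{X\lambda}\,
 \mathcal E\,\delta^4(\hat P-p-q)\,J_{Y\rho}\big]\,.
\end{align}
Here $\varrho$ is the density matrix of the target, $\hat P$ is the hadronic
four-momentum operator, and $\mathcal E\ge0$ is the efficiency of the selection,
an operator on the hadronic final states that commutes with $\hat P$. For any
muon mass, the lepton tensor is
\begin{align}
 \ell^{\lambda\rho}=k^\lambda k'^\rho+k'^\lambda k^\rho
 -g^{\lambda\rho}\,k\!\cdot\!k'
 +i\varepsilon^{\lambda\rho\alpha\beta}k_\alpha k'_\beta\,,
\end{align}
with a suitable sign convention for $\varepsilon$. For anti-neutrinos, $\ell$ is
replaced by $\ell^*$, and $W$ by the tensor $\bar W$ in which
$J\leftrightarrow J^\dagger$.

Let $\Pi$ be the reflection $y\to-y$, acting on all Lorentz indices of a tensor.
The non-zero components of the real part of $\ell$ have an even number of
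indices $y$, and those of the imaginary part have exactly one. Hence
\begin{align}
 \Pi\ell=\ell^*\,.
 \label{eq:Pil}
\end{align}
We use three symmetries of the strong interaction, and write $\tilde L=R$ and
$\tilde R=L$.

(i) The reflection is represented by a unitary operator that maps $J_X$ to
$\Pi J_{\tilde X}$. It commutes with $\varrho$ for an unpolarized target, with
$\mathcal E$ by assumption, and with the delta function because $p_y=q_y=0$.
Thus $W^{XY}=\Pi W^{\tilde X\tilde Y}$. With eq.~\eqref{eq:Pil} it follows that
$G_{RR}=\int\ell^*\,W^{LL}$. For an inclusive sample on any unpolarized target,
this is the standard cross section with the sign of the structure function
$W_3$ reversed.

(ii) The isospin rotation $e^{i\pi I_2}$ maps $u\to d$ and $d\to-u$, and so
$J_X\to-J_X^\dagger$. It commutes with $\hat P$, with $\mathcal E$, and with
$\varrho$ for an isoscalar target. Thus $\bar W^{XY}=W^{XY}$. Combining this
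with (i),
\begin{align}
 \bar G_{XY}=\int\ell^*\,W^{XY}=\int(\Pi\ell)\,(\Pi W^{\tilde X\tilde Y})
 =G_{\tilde X\tilde Y}\,,
\end{align}
which proves eq.~\eqref{eq:G}.

(iii) Time reversal followed by a rotation by $\pi$ about the $y$ axis is
anti-unitary. It maps $\hat P\to\Pi\hat P$ and $J_X\to\Pi J_X$, without changing
the chirality. For an inclusive sample, $\mathcal E$ is proportional to the
identity, so the exchange of incoming and outgoing states is irrelevant. An
anti-unitary transformation conjugates the trace, and hence
$(W^{XY})^*=\Pi W^{XY}$. With eq.~\eqref{eq:Pil} we obtain
$G_{XY}^*=G_{XY}$, so $\kappa$ is real.

%==============================================================================
\section{Range of the hadronic parameter}
\label{sec:range}
%==============================================================================

Consider an inclusive sample, and take $\vec q$ along $z$. Rotational invariance
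about this axis splits the hadronic tensor into blocks of helicity $+1$, $-1$
and $0$, so that
\begin{align}
 G_{XY}=\int\frac{d^3k'}{E'}\big(w_+W_+^{XY}+w_-W_-^{XY}\big)+G^{(0)}_{XY}\,.
 \label{eq:hel}
\end{align}
The weights $w_\pm\ge0$ are the diagonal helicity components of $\ell$, and each
term is positive semi-definite in $X,Y$. The reflection exchanges the two
transverse helicities and leaves the $t$ and $z$ components unchanged. It
therefore gives $W_\pm^{XY}=W_\mp^{\tilde X\tilde Y}$ and
$G^{(0)}_{RR}=G^{(0)}_{LL}\equiv\sigma_0$.

To show that every real $\kappa$ with $\kappa^2\le r$ is allowed, choose a
purely transverse tensor with
\begin{align}
 W_-\propto\begin{pmatrix}1&\kappa\\ \kappa&r\end{pmatrix},\qquad
 W_+^{XY}=W_-^{\tilde X\tilde Y}\,,\qquad \bar W=W\,.
\end{align}
It is positive and conserved, and it respects all the symmetries of
appendix~\ref{sec:symm}. For a muon emitted backwards, $\vec k$, $\vec k'$ and
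$\vec q$ are collinear. The neutrino has $J_z=-1/2$ and the muon has
$J_z=\pm1/2$, so the helicity transferred is $-1$ or $0$, and $w_+=0$. If the
response is concentrated near this configuration, $G$ approaches a multiple of
$W_-$. These principles and the value of $r$ therefore imply no restriction
beyond eq.~\eqref{eq:G}.

More can be said if the standard structure functions $W_\pm\equiv W_\pm^{LL}$
are known. The Schwarz inequality for each term of eq.~\eqref{eq:hel} gives
\begin{align}
 |\kappa|\,\sigma\le\sigma_0+\int\frac{d^3k'}{E'}\,(w_++w_-)\sqrt{W_+W_-}\,.
\end{align}
For massless valence quarks, $W_+=\sigma_0=0$, and we recover $\kappa=0$.

\end{document}
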